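\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\poly}{\mathsf{poly}}

\begin{document}

\title{Indexing Necklaces and Irreducible Polynomials\\ by Unique Factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kopparty, Kumar and Saks proved that the $j$th monic irreducible polynomial of
degree $n$ over $\F_q$, in a suitable order, can be computed in time
$\poly(n,\log q)$ from $O(n\log q)$ bits of advice. We give a short proof of this
theorem, and of the indexing theorem for necklaces on which it rests.

Earlier proofs count the strings that have a rotation below a given threshold,
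using automata or a case analysis of where that rotation begins. Our count never
looks at a rotation. The strings below a Lyndon word factor uniquely into the
Lyndon words below it, so the number of such Lyndon words can be read off from a
single Euler product.
\end{abstract}

\section{Introduction}

Let $I_{q,n}$ be the set of monic irreducible polynomials of degree $n$ over the
finite field $\F_q$. Alon, Goldreich, H{\aa}stad and Peralta~\cite{AGHP} asked
whether the members of $I_{q,n}$ can be numbered so that each one is quickly
computable from its number. Kopparty, Kumar and Saks~\cite{KKS} showed that they
can, given a little advice, by first solving the same problem for
\emph{necklaces}, the orbits of strings under cyclic rotation.

This paper gives a simpler proof. Its model is the classical computation of
$|I_{q,n}|$: all monic polynomials are easy to count, and unique factorization
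turns this into a count of the irreducible ones. Strings also factor uniquely,
with Lyndon words as the primes. We observe that the same computation works for
the strings that lie lexicographically below a fixed Lyndon word. This yields the
rank of a Lyndon word, and binary search does the rest.

\subsection{The indexing problem}

We use the terminology of~\cite{KKS}. An \emph{indexing algorithm} for a finite
set $S$ computes a bijection $\{1,\ldots,|S|\}\to S$, and answers {\bf too large}
on any index $j>|S|$. A \emph{reverse-indexing algorithm} computes a bijection in
the other direction. \emph{Advice} is a string that may depend on $q$ and $n$,
but not on the index. All algorithms are deterministic, and time is measured in
bit operations.

\subsection{Main results}

We prove the main theorem of~\cite{KKS} in full.

\begin{theorem}\label{thm:poly}
For all prime powers $q$ and all $n\geq 1$, the set $I_{q,n}$ can be indexed in
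time $\poly(n,\log q)$ by an algorithm that receives $O(n\log q)$ bits of advice.
\end{theorem}

The same argument gives their theorems on necklaces.

\begin{theorem}\label{thm:neck}
The necklaces of length $n$ over an alphabet of size $q$ can be indexed and
reverse-indexed in time $\poly(n,\log q)$, with no advice.
\end{theorem}

Everything we use about strings is proved below. From algebra we use two textbook
facts, the normal basis theorem and the description of the roots of an
irreducible polynomial.

\subsection{Related Work}

Polynomial-time indexing of necklaces was found independently in~\cite{KKS} and
by Kociumaka, Radoszewski and Rytter~\cite{KRR}. Both papers count the strings
that have some rotation below a threshold, and then apply M\"obius inversion. The
hard part is the count, because the letters that make a rotation small may wrap
around the end of the string. In~\cite{KKS} this takes two branching programs,
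with further arguments for periodic strings and for large alphabets. In~\cite{KRR}
it takes a pattern-matching automaton and a decomposition lemma for the wrapped
occurrences. Sawada and Williams~\cite{SW} count the same set by recurrences, with
cases according to where the small rotation starts and how long it agrees with
the threshold. Recent work~\cite{GIJS} continues to build on this approach. We
keep the binary search of these papers, and the idea from~\cite{KRR} of first
rounding the threshold down. The count itself is replaced by
identity~\eqref{eq:euler}, which needs no automaton and no wrapped case, and which
treats all lengths and alphabets alike. We do not claim a better running time.

The ingredients are classical. Unique factorization is the Chen--Fox--Lyndon
theorem~\cite{CFL}. Lemmas~\ref{lem:closure}, \ref{lem:factor} and~\ref{lem:rot}
belong to the standard theory of Lyndon words; see~\cite{Lot,Reu}, and~\cite{DRR}
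for closely related comparisons. With no threshold, \eqref{eq:euler} is the
cyclotomic identity, and similar products occur as zeta functions of
$\beta$-transformations~\cite{FLP}. Kagey~\cite{Kag}, also motivated by unranking,
conjectured linear recurrences for the Euler transforms of the numbers of Lyndon
words with a given prefix. Our contribution is to use~\eqref{eq:euler} as the
entire counting step of an indexing algorithm, which we have not seen done before.

To pass from necklaces to polynomials, the 2015 version of~\cite{KKS} uses
Golomb's correspondence~\cite{Gol}, which is based on a primitive element. We use
the equally well-known correspondence based on a normal basis
(see~\cite[Chapter~7]{Reu}).

\subsection{Organization of the paper}

Section~\ref{sec:neck} indexes Lyndon words and proves Theorem~\ref{thm:neck}.
Section~\ref{sec:poly} deduces Theorem~\ref{thm:poly}.
Section~\ref{sec:open} lists two questions.

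\section{Indexing necklaces}\label{sec:neck}

\subsection{Strategy for the algorithm}

Let $\Sigma=\{0,\ldots,q-1\}$ with $q\ge2$. Strings of all lengths are ordered
lexicographically: $u<v$ if $u$ is a proper prefix of $v$, or if $u$ has the
smaller letter at the first position where they differ. For all strings
$u,v,y,z$:
\begin{itemize}
\item[(A)] $u<v$ if and only if $zu<zv$.
\item[(B)] If $u<v$ and $u$ is not a prefix of $v$, then $uy<vz$.
\end{itemize}
A \emph{Lyndon word} is a nonempty string that is smaller than each of its
nonempty proper suffixes. For $w\in\Sigma^n$, let
\[
R(w)=\text{the number of Lyndon words of length $n$ that are smaller than $w$}.
\]
We will show that $R$ can be computed efficiently. As in~\cite{KKS,KRR}, this is
enough.

\begin{lem}\label{lem:search}
If $R$ is computable in time $\poly(n,\log q)$, then the Lyndon words of length
$n$ can be indexed and reverse-indexed, in lexicographic order, in time
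$\poly(n,\log q)$.
\end{lem}

\begin{proof}
The index of a Lyndon word $w$ is $R(w)+1$. In the other direction, $R$ is
nondecreasing and $R(0^n)=0$. So, given $j\geq1$, binary search finds the largest
$w\in\Sigma^n$ with $R(w)<j$ in $O(n\log q)$ evaluations of $R$. If there is a
$j$th Lyndon word of length $n$, it is this $w$. Output $w$ if it is a Lyndon word
and $R(w)=j-1$, and output {\bf too large} otherwise.
\end{proof}

\subsection{Computing $R(w)$}

\subsubsection{Factoring the strings below a Lyndon word}

The proof rests on the fact that the strings below a Lyndon word are closed under
concatenation.

\begin{lem}\label{lem:closure}
Let $x$ be a Lyndon word and let $u$ be nonempty. If $u<x$ and $v\leq x$, then
$uv<x$.
\end{lem}

\begin{proof}
If $u$ is not a prefix of $x$, apply (B). Otherwise $x=us$, where $s$ is a
nonempty proper suffix of $x$. Then $v\leq x<s$, so $uv<us=x$ by (A).
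\end{proof}

\begin{lem}\label{lem:factor}
Every string $w$ can be written in exactly one way as $w=\ell_1\cdots\ell_k$, with
$k\geq0$ and Lyndon words $\ell_1\geq\cdots\geq\ell_k$. For every Lyndon word $x$,
\begin{equation}\label{eq:key}
w<x\quad\Longleftrightarrow\quad \ell_i<x\ \text{ for all } i .
\end{equation}
If $w$ is nonempty, then $\ell_1$ is the largest Lyndon word that is at most $w$.
\end{lem}

\begin{proof}
We show existence by induction on $|w|$; the empty string has $k=0$. Otherwise
write $w=w's$, where $s$ is the least nonempty suffix of $w$. By minimality $s$ is
a Lyndon word. If $w'$ is nonempty, its last factor $\ell$ satisfies $\ell\geq s$,
since otherwise Lemma~\ref{lem:closure} would make $\ell s$ a suffix of $w$
smaller than $s$. So we may append $s$ to the factorization of $w'$.

Now take any such factorization. If $w<x$, then $\ell_i\leq\ell_1\leq w<x$ for all
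$i$. If $\ell_i<x$ for all $i$, start from the empty string and prepend
$\ell_k,\ldots,\ell_1$ in turn; by Lemma~\ref{lem:closure} we stay below $x$. This
proves~\eqref{eq:key}.

For nonempty $w$, \eqref{eq:key} says that a Lyndon word is at most $w$ exactly
when it is at most $\ell_1$, which is the last assertion. In particular $w$
determines $\ell_1$, and uniqueness follows by induction.
\end{proof}

\subsubsection{Counting the Lyndon words below a Lyndon word}

Fix a Lyndon word $x=x_1\cdots x_r$, where the $x_i$ are letters. Let $a_m$ be the
number of strings of length $m$ below $x$, and let $c_m$ be the number of Lyndon
words among them. The first count is immediate. A string below $x$ is either a
proper prefix of $x$, or first differs from $x$ at some position $i$ by having one
of the $x_i$ smaller letters. Hence
\begin{equation}\label{eq:a}
a_m=\mathbf 1_{m<r}+\sum_{i=1}^{\min(m,r)}x_i\,q^{m-i}.
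\end{equation}
By Lemma~\ref{lem:factor}, the strings below $x$ correspond bijectively to the
finite multisets of Lyndon words below $x$, and the length of a string is the
total length of its multiset. As formal power series, therefore,
\begin{equation}\label{eq:euler}
\boxed{\ \sum_{m\geq0}a_mt^m=\prod_{d\geq1}\bigl(1-t^d\bigr)^{-c_d}\ }
\end{equation}
Call this series $A(t)$. Its logarithmic derivative is given by
$tA'(t)/A(t)=\sum_{d\ge1} d\,c_d\,t^d/(1-t^d)$. Multiplying by $A(t)$ and comparing
coefficients, we get for $m\geq1$
\begin{equation}\label{eq:rec}
m\,a_m=\sum_{k=1}^{m}b_k\,a_{m-k},\qquad\text{where}\quad b_k=\sum_{d\mid k}d\,c_d .
\end{equation}

\begin{lem}\label{lem:rank}
Given $w\in\Sigma^n$, we can compute $R(w)$ in time $\poly(n,\log q)$.
\end{lem}

\begin{proof}
Factor $w$ by repeatedly removing its least nonempty suffix, as in the proof of
Lemma~\ref{lem:factor}, and take $x=\ell_1$. We claim that $R(w)=c_n$. Let $v$ be
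a Lyndon word of length $n$. If $v<x$, then $v<w$. If $v<w$, then $v\leq x$ by
Lemma~\ref{lem:factor}, and $v\neq x$ because $x$ is a prefix of $w$ and $v$ is
not. This proves the claim.

Compute $a_0,\ldots,a_n$ from~\eqref{eq:a}. Since $a_0=1$, the first equation
in~\eqref{eq:rec} gives $b_1,\ldots,b_n$ in turn, and the second then gives
$c_1,\ldots,c_n$ in turn. We have $0\le c_m\leq a_m\leq q^m$ and
$0\le b_m\leq m\,a_m$, so this takes $O(n^2)$ arithmetic operations on integers of
$O(n\log q)$ bits.
\end{proof}

For example, $q=2$ and $w=x=001011$ give the following values.
\[
\begin{array}{c|cccccc}
m   &1&2&3&4&5&6\\ \hline
a_m &1&1&2&3&6&11\\
b_m &1&1&4&5&16&28\\
c_m &1&0&1&1&3&4
\end{array}
\]
Thus $R(w)=4$, which counts $000001$, $000011$, $000101$ and $000111$.

\subsection{From Lyndon words to necklaces}

Call a necklace of length $n$ \emph{aperiodic} if it consists of $n$ distinct
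strings. For completeness we include the usual proof that Lyndon words represent
these necklaces.

\begin{lem}\label{lem:rot}
The Lyndon words are exactly the least elements of the aperiodic necklaces.
\end{lem}

\begin{proof}
A nonempty string $x$ is the least element of an aperiodic necklace if and only if
$x<su$ for every splitting $x=us$ into nonempty strings. A Lyndon word has this
property, because $x<s<su$. Conversely, suppose that $x$ has the property but
$s<x$ for some splitting. As $x<su$, rule (B) forces $s$ to be a prefix of $x$, say
$x=sv$ with $|v|=|u|$. Then $sv<su$, so $v<u$ by (A), and $vs<us=x$ by (B). This
contradicts the property for the splitting $x=sv$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:neck}]
If the necklace of $y\in\Sigma^n$ has $d$ elements, then $d\mid n$ and
$y=z^{n/d}$, where $z$ lies in an aperiodic necklace of length $d$. Rotating $y$
rotates $z$. So by Lemma~\ref{lem:rot}, the strings $\ell^{n/d}$, for $d\mid n$
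and $\ell$ a Lyndon word of length $d$, represent each necklace exactly once. We
can find $\ell$ from $y$ by trying all rotations.

List the necklaces in blocks according to $d$. Block $d$ has size $q$ if $d=1$.
Otherwise its size is the value of $R$ at the largest string of $\Sigma^d$, which
is not a Lyndon word. Within a block, use Lemmas~\ref{lem:search}
and~\ref{lem:rank}.
\end{proof}

\section{Indexing irreducible polynomials}\label{sec:poly}

Write $q=p^e$ with $p$ prime. We need two standard facts~\cite[Chapter~2]{LN}.
\begin{itemize}
\item[(F1)] There is a $\beta\in\F_{q^n}$ such that
$\beta,\beta^q,\ldots,\beta^{q^{n-1}}$ is a basis of $\F_{q^n}$ over $\F_q$ (a
\emph{normal basis}).
\item[(F2)] The map $O\mapsto\prod_{\alpha\in O}(T-\alpha)$ is a bijection from
the orbits of size $n$ of $\alpha\mapsto\alpha^q$ on $\F_{q^n}$ to $I_{q,n}$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
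Take $\beta$ as in (F1). Its $n$ conjugates are distinct, so its minimal polynomial
$F$ over $\F_q$ has degree $n$. Identify $\Sigma$ with $\F_q$ by reading the
base-$p$ digits of a letter as coordinates over $\F_p$, and define
\[
\varphi(w_1\cdots w_n)=\sum_{i=1}^{n}w_i\,\beta^{q^{i-1}} .
\]
By (F1), $\varphi$ is a bijection from $\Sigma^n$ to $\F_{q^n}$. Since $w_i^q=w_i$
and $\beta^{q^n}=\beta$,
\[
\varphi(w_1\cdots w_n)^q=\varphi(w_nw_1\cdots w_{n-1}).
\]
So $\varphi$ matches the aperiodic necklaces with the orbits in (F2). By
Lemma~\ref{lem:rot}, the following algorithm therefore indexes $I_{q,n}$.

\medskip
\noindent{\bf \underline{The Indexing Algorithm:}}\\
{\bf Input:} $q$, $n$ and an index $j\ge1$.\\
{\bf Advice:} $p$, an irreducible polynomial of degree $e$ over $\F_p$ defining
$\F_q$, and $F$.
\begin{enumerate}
\item Find the $j$th Lyndon word $w$ of length $n$ by Lemmas~\ref{lem:search}
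and~\ref{lem:rank}. If there is none, output {\bf too large} and stop.
\item Compute $\alpha=\varphi(w)$ in $\F_{q^n}=\F_q[Y]/(F(Y))$, with $\beta$ the
class of $Y$.
\item Output $\prod_{i=0}^{n-1}\bigl(T-\alpha^{q^i}\bigr)$.
\end{enumerate}

The advice has $O(n\log q)$ bits. Step 1 takes time $\poly(n,\log q)$, and so do
Steps 2 and 3 when the $q$th powers are computed by repeated squaring.
\end{proof}

\begin{remark}\label{rem:advice}
For fixed $q$, the 2015 version of~\cite{KKS} needs only $\poly(\log n)$ bits of
advice. The algorithm above then needs none. For fixed $q$, Shoup~\cite{Sho}
constructs a member of $I_{q,n}$ deterministically in time $\poly(n)$. Given any
member of $I_{q,n}$, a normal basis of the field it defines can be found
deterministically in time $\poly(n,\log q)$; see Lenstra~\cite{Len}. Linear
algebra then gives $F$.
\end{remark}

\section{Open Problems}\label{sec:open}

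\begin{enumerate}
\item Can the advice be removed for all $q$? By Remark~\ref{rem:advice}, it is
enough to construct $\F_q$ and one member of $I_{q,n}$, and Shoup~\cite{Sho}
reduces this to factoring polynomials over $\F_p$. A recent preprint~\cite{OAI}
announces a deterministic polynomial-time factoring algorithm, which would give a
positive answer. We have not checked that result, and nothing above depends on it.

\item Gabri\'c and Sawada~\cite{GS} ask for efficient ranking and unranking of
Lyndon words in colexicographic order. Is there an analogue of~\eqref{eq:euler}
for that order?
\end{enumerate}

\begin{thebibliography}{AGHP92}

\bibitem[AGHP92]{AGHP}
N.~Alon, O.~Goldreich, J.~H{\aa}stad and R.~Peralta.
Simple constructions of almost $k$-wise independent random variables.
\emph{Random Structures and Algorithms}, 3(3):289--304, 1992.

\bibitem[CFL58]{CFL}
K.-T.~Chen, R.~H.~Fox and R.~C.~Lyndon.
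Free differential calculus IV. The quotient groups of the lower central series.
\emph{Annals of Mathematics}, 68:81--95, 1958.

\bibitem[DRR19]{DRR}
F.~Dolce, A.~Restivo and C.~Reutenauer.
Some variations on Lyndon words. arXiv:1904.00954, 2019.

\bibitem[FLP94]{FLP}
L.~Flatto, J.~C.~Lagarias and B.~Poonen.
The zeta function of the beta transformation.
\emph{Ergodic Theory and Dynamical Systems}, 14:237--266, 1994.

\bibitem[GIJS26]{GIJS}
D.~Gabri\'c, W.~Imam, L.~Janik Jones and J.~Sawada.
Decoding universal cycles for $t$-subsets and $t$-multisets by decoding
bounded-weight de Bruijn sequences. arXiv:2603.11934, 2026.

\bibitem[Gol69]{Gol}
S.~W.~Golomb.
Irreducible polynomials, synchronization codes, primitive necklaces, and the
cyclotomic algebra. In \emph{Combinatorial Mathematics and its Applications},
University of North Carolina Press, 1969.

\bibitem[GS26]{GS}
D.~Gabri\'c and J.~Sawada.
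Necklaces and Lyndon words in colexicographic order. arXiv:2607.05324, 2026.

\bibitem[Kag22]{Kag}
P.~Kagey.
Ranking and unranking restricted permutations. arXiv:2210.17021, 2022,
Section~6.4.

\bibitem[KKS16]{KKS}
S.~Kopparty, M.~Kumar and M.~Saks.
Efficient indexing of necklaces and irreducible polynomials over finite fields.
\emph{Theory of Computing}, 12(7):1--27, 2016.
Our descriptions follow the arXiv version of April 2015.

\bibitem[KRR16]{KRR}
T.~Kociumaka, J.~Radoszewski and W.~Rytter.
Efficient ranking of Lyndon words and decoding lexicographically minimal de Bruijn
sequence. \emph{SIAM Journal on Discrete Mathematics}, 30(4):2027--2046, 2016.
arXiv:1510.02637.

\bibitem[Len91]{Len}
H.~W.~Lenstra, Jr.
Finding isomorphisms between finite fields.
\emph{Mathematics of Computation}, 56(193):329--347, 1991.

\bibitem[LN97]{LN}
R.~Lidl and H.~Niederreiter.
\emph{Finite Fields}, second edition. Cambridge University Press, 1997.

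\bibitem[Lot83]{Lot}
M.~Lothaire.
\emph{Combinatorics on Words}, Chapter~5. Addison-Wesley, 1983.

\bibitem[Ope26]{OAI}
OpenAI.
Deterministic polynomial factorization over prime fields.
Preprint, \texttt{github.com/openai/math}, October 2026.

\bibitem[Reu93]{Reu}
C.~Reutenauer.
\emph{Free Lie Algebras}. Oxford University Press, 1993.

\bibitem[Sho90]{Sho}
V.~Shoup.
New algorithms for finding irreducible polynomials over finite fields.
\emph{Mathematics of Computation}, 54(189):435--447, 1990.

\bibitem[SW17]{SW}
J.~Sawada and A.~Williams.
Practical algorithms to rank necklaces, Lyndon words, and de Bruijn sequences.
\emph{Journal of Discrete Algorithms}, 43:95--110, 2017.

\end{thebibliography}

\end{document}
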